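\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sub}{\mathrm{sub}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\cont}{2^{\aleph_0}}

\begin{document}

\title[Structures with countably many substructures]{Structures with countably many substructures, in every arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the countable structures in a finite relational language that have only countably many substructures up to isomorphism, and show that all others have continuum many. This solves a problem of Pouzet for all finite relational languages. The binary case is due to Macpherson and Schmerl, and the atomically stable case to Laskowski and Mayer. We also show that a structure of any cardinality in such a language has either at most $\aleph_1$ or exactly $\cont$ countable substructures up to isomorphism.
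\end{abstract}

\maketitle

\section{Introduction}

Counting problems in model theory often end in a dichotomy: either the objects counted are as numerous as possible, or they are all assembled from a few homogeneous pieces. Among the most elementary objects to count are the substructures of one structure. For a relational structure $M$, let $\sub(M)$ be the number of isomorphism types of its countably infinite substructures. Pouzet posed the problem of characterizing the countable $M$ with $\sub(M)\le\aleph_0$ (see \cite{MS}). Macpherson and Schmerl \cite{MS} solved it for finite binary languages, where the answer combines certain linear orders with the cellular structures of \cite{Sch}. Laskowski and Mayer \cite{LM} then showed, in any finite relational language, that a countable atomically stable structure has $\sub(M)<\cont$ if and only if it is cellular. To our knowledge, the unstable case has remained open in every arity above two. (Related counting problems for hypergraphs and for uncountable structures are treated in \cite{KN,MMS}.)

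Here we solve the problem for every finite relational language. A countable structure has $\sub(M)\le\aleph_0$ exactly when it splits into a finite set and finitely many \emph{blocks}, each either symmetric or ordered in one of an explicit list of order types. Otherwise $\sub(M)=\cont$. (A block is a strong kind of indiscernible sequence of disjoint tuples; see Definition \ref{def:block} and Theorem \ref{thm:main}.) The binary answer does not carry over unchanged. For example, take an infinite matching, and let the only relation be a $4$-ary one that orders its edges in type $\omega$. This structure is unstable and has countably many substructures, although no quantifier-free formula orders an infinite set of its points.

The number $\sub(M)$ is not determined by the theory of $M$, so we cannot pass to a saturated model and do our coding there. We work instead with types that are finitely satisfiable in $M$. Braunfeld and Laskowski \cite{BL} show that a theory has boundedly many coordinate-wise non-algebraic types over its models if and only if those models decompose into small pieces, with the type of a tuple determined by the types of its parts. We use the same kind of types, and likewise use finite satisfiability to compute the type of a tuple from its parts. Products of quantifier-free finitely satisfiable types were used in the mutually algebraic setting by Laskowski and Terry \cite{LT}. In our setting the product need not be commutative, and the main work is to control this failure. We show that if $\sub(M)<\cont$, then essentially distinct irreducible types commute, and only finitely many types of each length commute with everything. The blocks are then found by compactness of the space of types.

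The decomposition also passes to uncountable structures. As a result, $\sub(M)$ never lies strictly between $\aleph_1$ and $\cont$, whatever the size of $M$ (Theorem \ref{thm:all}).

\section{Preliminaries}

Throughout, the language is finite and relational, and $r\ge2$ bounds its arities. \emph{All formulas, types and indiscernible sequences are quantifier-free}, so a type over a finite set is given by one formula. We identify subsets with substructures. Tuples are finite and have no repeated entries, and we sometimes identify them with their ranges. For a $k$-tuple $a$ and non-empty $J\subseteq[k]=\{1,\dots,k\}$, we write $a[J]$ for the corresponding subtuple. Final segments of linear orders are non-empty, and $C^*$ is the reverse of $C$.

\subsection{Blocks and their order types}

\begin{definition}\label{def:block}
A \emph{block of width $k$} in $M$ is an infinite linearly ordered set $O$ of pairwise disjoint $k$-tuples, called \emph{cells}, with the following property. Let $a_1,\dots,a_n$ and $b_1,\dots,b_n$ each be a sequence of distinct cells, and let $J_1,\dots,J_n\subseteq[k]$ be non-empty. If
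\[a_i<a_j\iff b_i<b_j\qquad\text{whenever } J_i=J_j=[k],\]
then $a_1[J_1]\dots a_n[J_n]$ and $b_1[J_1]\dots b_n[J_n]$ have the same type over $M\setminus\bigcup O$.

The block is \emph{symmetric} if this conclusion holds without the displayed hypothesis, and is \emph{ordered} otherwise. A \emph{block decomposition} of $M$ is a partition $M=F\sqcup\bigcup O_1\sqcup\dots\sqcup\bigcup O_h$ with $F$ finite and each $O_i$ a block.
\end{definition}

So a block is indiscernible over its complement, and the position of a cell matters only when the entire cell is present. The reverse of a block is a block. The countably infinite structures that decompose into symmetric blocks are the cellular ones.

\begin{definition}
For $n<\omega$, let $\theta_n$ be the $\omega$-sum $(\omega^n)^*+(\omega^n)^*+\cdots$. A linear order is \emph{slender} if it is a finite sum of ordinals, orders $\theta_n$, and reverses of these. A block decomposition is \emph{slender} if all of its ordered blocks are.
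\end{definition}

The countable linear orders with few suborders were determined in \cite[Theorem 2]{MS}. We include a proof of the version we need.

\begin{lemma}\label{lem:orders}
Let $C$ be a linear order.
\begin{enumerate}
\item If $C$ is slender, then its countable subsets have at most $\aleph_1$ order types, and at most $\aleph_0$ if $C$ is countable.
\item If $C$ is not slender, then $C$ or $C^*$ has $\cont$ countable scattered subsets without last element, no two of which have isomorphic final segments.
\end{enumerate}
\end{lemma}

\begin{proof}
First consider an $\omega$-sum $\alpha_0^*+\alpha_1^*+\cdots$ with $0<\alpha_i<\omega^n$. By Cantor normal form, it is an $\omega$-sum of orders $(\omega^i)^*$ with $i<n$. Let $j$ be the largest exponent occurring infinitely often. As $(\omega^j)^*+(\omega^i)^*\cong(\omega^j)^*$ for $i<j$, the sum has the form $\alpha^*+\theta_j$ with $\alpha<\omega^n$. It follows that the subsets of each $\theta_n$ have countably many order types, which gives (1).

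For (2), let $X$ be an infinite set of positive integers, and put
\[A_X=\sum_{n\in X}(\omega^*+\omega+n),\qquad B_X=\sum_{n\in X}(\omega^n)^*.\]
Any final segment of either order determines $X$ up to a finite set. For $A_X$, use the sizes of the maximal finite intervals. For $B_X$, use the Cantor normal forms of the reverses of the proper initial segments. Write $A,B$ for these orders when $X$ contains all positive integers. It suffices to show that $C$ is slender if neither $C$ nor $C^*$ embeds $A$ or $B$.

We claim that a non-empty initial segment $I$ of $C$ without last element has a slender final segment. Since $I$ does not embed $A$, some final segment contains no copy of $\omega^*$, or no copy of $\omega$ bounded in $I$. In the first case it is an ordinal, and in the second it is an $\omega$-sum of reverse ordinals. Since $I$ does not embed $B$, a further final segment omits some $(\omega^n)^*$, and the first paragraph applies. The same claim holds for $C^*$.

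Convex subsets of slender orders are slender. So by the claim, the union $I$ of all slender initial segments of $C$ is slender. If $I\ne C$, then $C\setminus I$ has a non-empty slender initial segment, either its first point or one given by the claim for $C^*$. This contradicts the definition of $I$.
\end{proof}

\subsection{Limit types}

Let $M$ be countably infinite, and let $\CC\succ M$ be sufficiently saturated. An ultrafilter $U$ on $M^k$ is \emph{free} if, for each finite $F\subseteq M$, it concentrates on the tuples (without repetitions) disjoint from $F$. Its \emph{limit} is the type over $\CC$ consisting of the formulas true of $U$-most tuples. Let $\PP_k(M)$ be the set of these limits, and let $\PP(M)=\bigcup_{k\ge1}\PP_k(M)$.

Equivalently, $\PP_k(M)$ consists of the types over $\CC$ in $k$ distinct variables that are finitely satisfiable in $M$ and coordinate-wise non-algebraic in the sense of \cite{BL}, meaning that no variable is set equal to an element of $M$. It is a compact space. The type over $M$ of any tuple from $\CC\setminus M$ extends to a member of $\PP(M)$. We will often use that if a set of $k$-tuples has a member disjoint from each finite set, then some free ultrafilter concentrates on it.

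We write $p|A$ for the restriction of $p$ to parameters from $A$, and $p[J]$ for its restriction to a non-empty set $J$ of variables. The word \emph{restriction} will always refer to the latter. A \emph{permutation} of $p$ is obtained by permuting its variables.

If $p$ and $q$ are the limits of $U$ and $V$, their Morley product $p(x)\otimes q(y)\in\PP(M)$ consists of the formulas $\phi(x,y)$ over $\CC$ such that for $U$-most $a$, for $V$-most $b$, $\phi(a,b)$ holds. Equivalently, $\phi(x,b)\in p$, where $b$ realizes $q$ over $M$ and the parameters of $\phi$. So the product depends only on $p$ and $q$. It is associative, and a restriction of a product is the product of the corresponding restrictions. Note that $(p\otimes q)|M$ depends only on $p$ and $q|M$. Also, if $c\subseteq M$ and $e$ realizes $d|M$, then
\begin{equation}\label{eq:param}
\phi(x,e,c)\in p\iff\phi(x,y,c)\in p(x)\otimes d(y).
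\end{equation}

\begin{definition}
A type $p\in\PP(M)$ is \emph{irreducible} if there is no partition of its variables into non-empty sets $J,J'$ with $p=p[J]\otimes p[J']$. Types $p,q$ \emph{commute} if $p(x)\otimes q(y)=q(y)\otimes p(x)$. A type is \emph{central} if it commutes with every member of $\PP(M)$, and \emph{ordered} if it is irreducible and not central.
\end{definition}

Commuting passes to restrictions, permutations and products, and hence so does centrality. Every $p$ is a product $p[J_1]\otimes\dots\otimes p[J_n]$ of irreducible types. Call a set $J$ of variables irreducible if $p[J]$ is. Such a set lies within one $J_i$, so the $J_i$ are the maximal irreducible sets. We call them, and also the types $p[J_i]$, the \emph{factors} of $p$. Applying this to $p[J\cup J']$ shows that the union of two intersecting irreducible sets $J,J'$ is irreducible.

The next lemma lets us use parameters from outside a substructure when coding. A relation on $S$ is \emph{externally definable} if it is defined by a formula with parameters in an elementary extension of $S$. Say that $S$ has \emph{few types} if only countably many types over $S$ are finitely satisfiable in $S$.

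\begin{lemma}\label{lem:count}
Let $\kappa$ be uncountable, and let $S_i$, for $i<\kappa$, be countably infinite substructures of a structure $M$, each with few types. Suppose the $S_i$ have pairwise non-isomorphic expansions to a common finite language by externally definable relations. Then $\sub(M)\ge\kappa$.
\end{lemma}

\begin{proof}
A structure with few types has countably many externally definable relations, and isomorphisms preserve external definability. So each isomorphism type contains only countably many of the $S_i$.
\end{proof}

We will apply this to structures made from one indiscernible sequence. Let $c$ be finite, let $(a_n:n<\omega)$ be indiscernible over $c$ and consist of $k$-tuples disjoint from $c$ and from each other, and let $N=c\cup\bigcup_n a_n$. Let $s\in\PP(N)$ be the limit of a non-principal ultrafilter on $\{a_n:n<\omega\}$. The \emph{pattern} of a tuple $b$ from $\bigcup_n a_n$ records which coordinate of which $a_n$ each entry is, up to an order-preserving change of the indices $n$. Let $t(b)$ be the product, in increasing order of $n$, of the restrictions of $s$ to the coordinates that $b$ takes from $a_n$, with its variables arranged as in $b$. This depends only on the pattern of $b$.

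\begin{lemma}\label{lem:pattern}
In this situation, the following hold.
\begin{enumerate}
\item If $e$ is a finite set of parameters with $e\cap N\subseteq ca_{<m}$, then every tuple $b$ from $\bigcup_{n\ge m}a_n$ realizes $t(b)|e$.
\item Every member of $\PP(N)$ is some $t(b)$, and every substructure of $N$ has few types.
\item Given $\ell$, let $m$ be sufficiently large and let $z$ realize $s^{\otimes m}|N$. Then tuples $b,b'$ of length at most $\ell$ from $\bigcup_{n\ge m}a_n$ have the same type over $ca_{<m}z$ if and only if $t(b)=t(b')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $b,b'\subseteq a_m\cup\dots\cup a_n$ have the same pattern. The type of $e$ over $ca_{\le n}$ is realized in $N$, by a tuple whose entries lie in $ca_{<m}$ or beyond $a_n$. By indiscernibility, $\tp(b/e)=\tp(b'/e)$. As $t(b)$ is the limit of a free ultrafilter on tuples with the pattern of $b$, this type is $t(b)|e$.

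(2) A free ultrafilter concentrates on one pattern, so by (1) its limit is some $t(b)$. Thus $N$ has few types. A type over a substructure that is finitely satisfiable there extends to a finitely satisfiable type over $N$.

(3) There are finitely many types $t(b)$ of length at most $\ell$, so they are separated by a finite set $e$. Take $m\ge|e|$ with $e\cap N\subseteq ca_{<m}$. By (2), some subtuple of $z$ has the same type over $N$ as $e\setminus N$. So by \eqref{eq:param} the types are separated by $ca_{<m}z$, and we apply (1).
\end{proof}

We now prove two non-structure lemmas. The first recovers order types from an ordered block.

\begin{lemma}\label{lem:chain}
Let $O$ be an ordered block in a structure $M$ of any size, and let $\kappa$ be uncountable. Suppose $O$ has $\kappa$ countable scattered subsets without last element, no two of which have isomorphic final segments. Then $\sub(M)\ge\kappa$.
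\end{lemma}

\begin{proof}
Let $k$ be the width of $O$. As $O$ is not symmetric, there is a finite $c\subseteq M\setminus\bigcup O$ such that some permutation of a finite increasing sequence of cells changes its type over $c$. Then some adjacent transposition does so. Take an increasing sequence $(a_n:n<\omega)$ in $O$, and let $s,t,m$ be as in Lemma \ref{lem:pattern}, with $\ell=2k$ and $m$ large. By part (3) of that lemma and the choice of $c$, the type $s$ does not commute with itself. By part (3) and Definition \ref{def:block}, any two proper restrictions of $s$ commute. Hence $s$ is irreducible.

Let $X$ be one of the given subsets. Choose an increasing sequence $u$ of $m$ cells of $X$, let $X'$ be the part of $X$ above them, and put $S=c\cup u\cup\bigcup X'$. A finitely satisfiable type over $S$ is determined by its entries in $S$, together with the pattern of the other entries and the cuts they make in $X'$. A countable scattered order has countably many cuts, so $S$ has few types.

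Since $X'$ has no last element, an elementary extension of $S$ contains a sequence $z$ of $m$ tuples continuing $X$ as an indiscernible sequence over $c$. By indiscernibility, Lemma \ref{lem:pattern}(3) holds for tuples from $\bigcup X'$ over $cuz$, with $t$ computed from patterns. So the relation $R(x,y)$ on $\bigcup X'$ given by $t(xy)=s(x)\otimes s(y)$ is externally definable in $S$. It holds of increasing pairs of cells. Conversely, if $R(x,y)$ holds then $t(x)=t(y)=s$, so by irreducibility $x$ and $y$ each enumerate a cell. The cell of $x$ is the lower one, since $s$ does not commute with itself. Thus $(S,R)$ determines the order type of $X'$, and Lemma \ref{lem:count} applies.
\end{proof}

\emph{For the rest of this section, $M$ is countably infinite and $\sub(M)<\cont$.} We write $\PP$ for $\PP(M)$.

\begin{lemma}\label{lem:commute}
If $p,q\in\PP$ are irreducible and do not commute, then $q$ is a permutation of $p$.
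\end{lemma}

\begin{proof}
Suppose $p,q$ are a counterexample. We first move them into an indiscernible sequence. Being a counterexample amounts to finitely many inequations between products of restrictions of $p$ and $q$, with permuted variables. Choose finite $c\subseteq M$ and non-empty $e\subseteq\CC\setminus M$ such that all these inequations hold over $ce$. Extend $\tp(e/M)$ to $d\in\PP$, and let $u=p\otimes q\otimes d$, of length $k$.

Let $v_1\dots v_r$ realize $u^{\otimes r}|M$, and recursively choose $a_n\in M^k$ realizing $u$ over $ca_{<n}v_1\dots v_r$. For $j\le r$ and $n_1<\dots<n_j$, the tuple $a_{n_1}\dots a_{n_j}$ realizes $u^{\otimes j}$ over $ca_{<n_1}$. Indeed, by induction $a_{n_2}\dots a_{n_j}$ has the same type over $ca_{\le n_1}$ as $v_1\dots v_{j-1}$. Since $r$ bounds the arities, the same holds for all $j$.

So Lemma \ref{lem:pattern} applies to $N=c\cup\bigcup_n a_n$. Let $p',q',d'$ be the restrictions of $s\in\PP(N)$ to the variables of $p,q,d$. If $g$ is a product of restrictions of $p,q$, and $g'$ is the same expression in $p',q'$, then $(g\otimes d)|c=(g'\otimes d')|c$. By \eqref{eq:param}, our inequations therefore hold for $p',q'$. Thus $p',q'$ are irreducible in $\PP(N)$, do not commute, and are not permutations of each other.

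By Lemma \ref{lem:pattern}(2), we may list the irreducible members of $\PP(N)$, one from each permutation class, as $s[J_1],\dots,s[J_h]$, beginning with $p'$ and $q'$. Take $m$ and $z$ as in Lemma \ref{lem:pattern}(3) for $\ell=2k$. For each word $w\colon\omega\setminus m\to[h]$ that uses every letter infinitely often, let
\[S_w=ca_{<m}\cup\bigcup_{n\ge m}b_n,\qquad\text{where } b_n=a_n[J_{w(n)}].\]
The type $s^{\otimes m}$ is a product of irreducible types, so it equals $t(b)$ for tuples $b$ arbitrarily far out in $S_w$. By Lemma \ref{lem:pattern}(1), $\tp(z/S_w)$ is finitely satisfiable in $S_w$. So for each of the finitely many $g\in\PP(N)$ of length at most $2k$, the relation $R_g=\{b\subseteq\bigcup_{n\ge m}b_n:t(b)=g\}$ is externally definable in $S_w$.

Expand $S_w$ by these relations. The $b_n$ are the maximal sets enumerated by a tuple in some $R_g$ with $g$ irreducible. Those with $w(n)=1$ are the ones with an enumeration in $R_{p'}$, and similarly for $2$ and $R_{q'}$. If $x\in R_{p'}$ enumerates $b_i$ and $y\in R_{q'}$ enumerates $b_j$, then $i<j$ if and only if $xy\in R_{p'\otimes q'}$. So the expansion determines the word obtained from $w$ by deleting all letters but $1$ and $2$. There are $\cont$ such words, and each $S_w$ has few types. Lemma \ref{lem:count} now contradicts $\sub(M)<\cont$.
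\end{proof}

\subsection{Central types}

Our next goal is to show that there are few central types. We begin with some consequences of Lemma \ref{lem:commute}.

\begin{lemma}\label{lem:central}\leavevmode
\begin{enumerate}
\item An ordered type does not commute with itself.
\item Every proper restriction of an irreducible type is central. Hence if $p[J]$ is ordered, then $J$ is a factor of $p$.
\item The central types form a closed subset of $\PP_k$.
\item If $p$ is central, $q\in\PP$, and $p|M=q|M$, then $p=q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An ordered type fails to commute with some irreducible type, which must be a permutation of it.

(2) Otherwise an irreducible $p$ has a proper restriction $q$ that is ordered. By (1), $q$ does not commute with $p$. As their lengths differ, this contradicts Lemma \ref{lem:commute}.

(3) Let $p$ be in the closure of the central types. By compactness, some $q(x,y)$ in the closure of $\{u(x)\otimes u(y):u\in\PP_k\text{ central}\}$ restricts to $p$ on $x$. This $q$ is invariant under exchanging $x$ and $y$. Suppose $p$ has an ordered factor $p[J]$. By (2), $x[J]$ and $y[J]$ are factors of $q$, so on their union $q$ is the product of two copies of $p[J]$ in some order. The invariance of $q$ contradicts (1). So all factors of $p$ are central, and so is $p$.

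(4) Write $\equiv$ for agreement over $M$. For every $m$ and every $u\in\PP$, and also with $u$ omitted, we have $u\otimes q^{\otimes m}\equiv u\otimes p^{\otimes m}$. This follows by induction on $m$: replace the last copy of $q$ by $p$, move it next to $u$ using centrality, and absorb it into $u$.

Suppose $q$ is irreducible, and let $d\in\PP$. By Lemma \ref{lem:commute}, after renaming variables we have $d=d'\otimes q^{\otimes m}$, where $m\ge0$ and $d'$ commutes with $q$ or is absent. Then
\[q(x)\otimes d=d'\otimes q(x)\otimes q^{\otimes m}\equiv d'\otimes p(x)\otimes p^{\otimes m}\equiv d'\otimes p(x)\otimes q^{\otimes m}=p(x)\otimes d.\]
By \eqref{eq:param}, $q=p$. For general $q$, this shows that each factor of $q$ is a restriction of $p$, so $q$ is central. Then $q\otimes d=d\otimes q\equiv d\otimes p=p\otimes d$ for all $d$, and again $q=p$.
\end{proof}

Part (4) means that central types can be recognized with parameters from $M$. This allows one more coding, now by the sizes of connected components.

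\begin{lemma}\label{lem:bounded}
Let $T$ be a finite set of central types. There is a bound on the length of the irreducible types all of whose restrictions of length at most $r$ lie in $T$.
\end{lemma}

\begin{proof}
We may assume that $T$ consists of types of length at most $r$, and is closed under restrictions, permutations, and products of length at most $r$. Suppose $q_0,q_1,\dots$ are irreducible types as in the statement, of strictly increasing lengths.

The variables of $q_n$ are connected by its irreducible sets of size at most $r$. For suppose they are partitioned into non-empty sets $J,J'$ with no such set meeting both. On any set of at most $r$ variables, the factors of $q_n$ are central and each lies in $J$ or in $J'$. So $q_n$ agrees there with $q_n[J]\otimes q_n[J']$. As $r$ bounds the arities, the two types are equal, a contradiction.

By Lemma \ref{lem:central}(4), the members of $T$ are separated by a finite $c\subseteq M$. Write $M$ as an increasing union of finite sets $F_n\supseteq c$, and choose $b_n$ in $M$ realizing $q_n$ over $F_nb_{<n}$. Let $B=\bigcup_n b_n$.

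We claim that the limit $g$ of a free ultrafilter $U$ on tuples from $B$ of length at most $r$ lies in $T$, and that $g$ is reducible if $U$-most tuples meet more than one $b_n$. We use induction on the length. Write $U$-most tuples as $xy$, where $y$ is the part in the last $b_n$ met. There is one $v\in T$ such that for every finite $F\subseteq M$ and $U$-most $xy$, the tuple $y$ realizes $v$ over $Fx$. If $x$ is empty, then $g|M=v|M$. Otherwise $g|M=(g[x]\otimes v)|M$, and $g[x]\in T$ by induction. By Lemma \ref{lem:central}(4), $g=v$ or $g=g[x]\otimes v$ respectively, proving the claim.

Call a tuple from $B$ an \emph{edge} if it realizes $g|c$ for some irreducible $g\in T$. Each $b_n$ is connected by the edges it contains. By the claim and the choice of $c$, no free ultrafilter concentrates on edges meeting more than one $b_n$. So all such edges meet one finite set, and after discarding finitely many $b_n$ there are none. For infinite $X\subseteq\omega$, the structure $c\cup\bigcup_{n\in X}b_n$ with $c$ named now determines $X$, through the sizes of the connected components. A countable structure has only countably many choices for $c$, so $\sub(M)=\cont$, a contradiction.
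\end{proof}

\begin{lemma}\label{lem:finite}
Each $\PP_k$ has finitely many central types, all isolated. The ordered types and the irreducible types form clopen subsets of $\PP_k$. There is a bound $K$ on the lengths of all irreducible types.
\end{lemma}

\begin{proof}
Suppose $p(x)$ is central and not isolated. Write $M$ as an increasing union of finite sets $F_n$, and choose $p_n\ne p$ agreeing with $p$ over $F_n$. By Lemma \ref{lem:central}(4), $p_n$ and $p$ disagree on an atomic formula over $M$. Passing to a subsequence by the $\Delta$-system lemma, we obtain one formula $\phi$, a tuple $c$, and pairwise disjoint tuples $e_n$ from $M$, such that $\phi(x,e_n,c)$ lies in $p_n$ and not in $p$. The $e_n$ are non-empty, since $c\subseteq F_n$ for large $n$.

Fix a non-principal ultrafilter $W$ on $\omega$. For $m\geq 0$, define $q_m(y,x_1,\dots,x_m)\in\PP$ by
\[\chi(y,x_1,\dots,x_m)\in q_m\iff\chi(e_n,x_1,\dots,x_m)\in p_n^{\otimes m}\text{ for $W$-most }n.\]
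The restriction of $q_m$ to $y$ and any $j$ of the $x_i$, taken in order, is $q_j$. Its restriction to $x_i$ agrees with $p$ over $M$, and so equals $p$. The formula $\phi$ shows that $q_1\ne q_0\otimes p$. Since the factors of $q_1$ lying within $x_1$ are central, some factor must meet both $y$ and $x_1$, say in $y'$ and $x_1[J]$.

Let $q'_m$ be the restriction of $q_m$ to $y'x_1[J]\dots x_m[J]$, for $m\ge1$. Its variables are a union of irreducible sets containing $y'$, so it is irreducible. It is a proper restriction of $q'_{m+1}$, so it is central. Its restrictions of length at most $r$ are all restrictions of $q'_r$. This contradicts Lemma \ref{lem:bounded}.

So the central types in $\PP_k$ are isolated. By Lemma \ref{lem:central}(3) and compactness, they form a finite clopen set. A type is ordered if and only if it is not central and all its proper restrictions are, which is a clopen condition. The other irreducible types are finitely many isolated points. Finally, apply Lemma \ref{lem:bounded} to the set of all central types of length at most $r$. By Lemma \ref{lem:central}(2), this covers every irreducible type of length greater than $r$.
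\end{proof}

\subsection{From types to blocks}

We can now transfer the factorization of types to $M$ itself.

\begin{lemma}\label{lem:components}
Outside a finite set, $M$ is partitioned into sets of size at most $K$, called \emph{components}, such that the following hold whenever $U$ is a free ultrafilter with limit $p$.
\begin{enumerate}
\item If $a[J]$ enumerates a component for $U$-most $a$, then $J$ is a factor of $p$.
\item If $p$ is ordered, then $U$-most tuples enumerate a component.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\le K$, let $\iota_k$ be a formula over $\CC$ defining the irreducible types in $\PP_k$, with $\iota_1$ always true. Call a subset of $M$ \emph{good} if it has an enumeration satisfying some $\iota_k$. A free ultrafilter has an irreducible limit if and only if it concentrates on enumerations of good sets.

There is a finite $F$ outside which the union of two intersecting good sets is always good. Otherwise, a free ultrafilter on enumerations of the offending unions would have a reducible limit whose variables are the union of two intersecting irreducible sets. So the maximal good subsets of $M\setminus F$ partition it, and we take them as the components.

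In (1), $J$ is irreducible. No larger set of variables is irreducible, since components are maximal. In (2), $U$-most tuples lie in a component. Extending each to an enumeration of that component gives a free ultrafilter whose limit is irreducible and has $p$ as a restriction. By Lemma \ref{lem:central}(2), the restriction is not proper.
\end{proof}

\begin{lemma}\label{lem:local}
Let $p\in\PP_k$ be irreducible.
\begin{enumerate}
\item Suppose $p$ is ordered. There are a formula $\psi(x)\in p$, all of whose solutions in $M$ enumerate components, and an asymmetric formula $\phi(x,y)$ over $\CC$, with the following property. If $O$ consists of one solution of $\psi$ from each component having one, then $\phi$ linearly orders $O$, and $O$ is indiscernible over $M\setminus\bigcup O$.
\item Suppose $p$ is central and isolated by $\psi$, and $(a_n:n<\omega)$ are solutions of $\psi$ enumerating distinct components. Then some final segment of this sequence is indiscernible over its complement in $M$.
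\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $G$ be the group of permutations of the variables that fix $p$. As $p$ does not commute with itself, $p(x)\otimes p(y)$ contains an asymmetric formula $\phi(x,y)$. Taking a conjunction, we may assume $\phi$ is $G$-invariant in each argument. Choose a $G$-invariant $\psi\in p$ that is inconsistent with each of its permutations by elements outside $G$. Thus, on solutions of $\psi$, the truth of $\phi$ depends only on the underlying sets.

We strengthen $\psi$ within $p$ three times, keeping it $G$-invariant. First, we arrange that all its solutions in $M$ enumerate components. If this were impossible, an ultrafilter with limit $p$ would contradict Lemma \ref{lem:components}(2).

Second, we arrange that $\phi$ linearly orders these components. If this were impossible, there would be a free ultrafilter on $\phi$-incomparable pairs, or on $\phi$-cyclic triples, of enumerations of distinct components, with limit $p$ in each position. By Lemma \ref{lem:components}(1), its limit would be a product of copies of $p$ in some order. But $\phi$ linearly orders the copies in such a product.

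Third, let $b$ realize $p$ over $M$ and the parameters of $\phi$, and conjoin $\phi(x,b)\in p$ to $\psi$. Define $O$ as in the statement. Now $\phi(a,x)\in p$ for every $a\in O$. So $O$ has no last element, and each $O_{>a}$ is given by the formula $\psi(x)\wedge\phi(a,x)\in p$. It therefore suffices to show that some $O_{>a}$ is indiscernible over its complement.

Any ultrafilter on $O$ containing all final segments has limit $p$. Indeed, its limit $q$ is irreducible by Lemma \ref{lem:components}(1), and $\phi(x,y)$ lies in both $p(x)\otimes q(y)$ and $q(x)\otimes p(y)$. As $\phi$ is asymmetric, $p$ and $q$ do not commute. So $q$ is a permutation of $p$ containing $\psi$, and hence $q=p$.

Take an increasing cofinal sequence $(a_n)$ in $O$, and suppose no $O_{>a_n}$ is indiscernible over its complement. After passing to a subsequence, there are a fixed $j\le r$, an atomic formula $\chi$, increasing sequences $u_n,v_n$ of $j$ members of $O_{>a_n}$, and tuples $ce_n$ from $M\setminus\bigcup O_{>a_n}$, such that
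\[\chi(c,e_n,u_n)\wedge\neg\chi(c,e_n,v_n).\]
Here $c$ is fixed, and the $e_n$ are pairwise disjoint and possibly empty. Along a non-principal ultrafilter on $\omega$, let $d(y)$ be the limit of the $e_n$, and let $g(y,x_1,\dots,x_j)$ be the limit of the $e_nu_n$.

Write $g$ as a product of its factors. Each $x_i$ is a factor, of type $p$, and these occur in the order $x_1,\dots,x_j$ because of $\phi$. The other factors lie within $y$. Suppose one of them, suitably enumerated as $y'$, has type $p$. For most $n$, the corresponding subtuple of $e_n$ satisfies $\psi$, and so enumerates a member of $O$ that is at most $a_n$. Thus $\phi(y',x_1)\in g$, and $y'$ precedes $x_1$ in the product. All remaining factors commute with $p$, by Lemma \ref{lem:commute}. Hence $g=d\otimes p^{\otimes j}$. By the same reasoning, this is also the limit of the $e_nv_n$, which contradicts the choice of $\chi$.

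(2) Every non-principal ultrafilter on the sequence has limit $p$. If the conclusion fails, choose $\chi,c,e_n,u_n,v_n$ as above. Again each $x_i$ is a factor of type $p$. As $p$ is central, both limits equal $d\otimes p^{\otimes j}$, giving the same contradiction.
\end{proof}

Our last lemma puts these indiscernible sequences together.

\begin{lemma}\label{lem:decomp}
$M$ has a block decomposition.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:finite} and compactness, finitely many of the formulas from Lemma \ref{lem:local}(1), say $\psi_1,\dots,\psi_h$, cover all ordered types. Let $O_i$ and $\phi_i$ be the corresponding sequences and orders. There are finitely many central irreducible types, and we fix an isolating formula for each.

By Lemma \ref{lem:components}(1), all but finitely many of the components not appearing in any $O_i$ have an enumeration satisfying one of these isolating formulas. Sort them accordingly. By Lemma \ref{lem:local}(2), all but finitely many of them fall into finitely many disjoint sequences, each indiscernible over its complement.

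The $O_i$ may share components. We claim that the members of $O_i$ whose components do not appear in $O_1,\dots,O_{i-1}$ form a finite union of convex subsets of $O_i$. Otherwise, there is an infinite monotone sequence in $O_i$ whose terms alternately do and do not appear earlier. Take limits $q,q'$ of its even terms and its odd terms. They are irreducible, and $\phi_i$ shows that they do not commute, so they are permutations of each other. But exactly one of them says that some permutation of $x$ satisfies one of $\psi_1,\dots,\psi_{i-1}$, a contradiction.

If a sequence is indiscernible over its complement, then so is each convex subset. So we have partitioned $M$ into a finite set and finitely many infinite sequences of enumerated components, each indiscernible over its complement. Let $O$ be one of them, consisting of $k$-tuples. Reversing it if necessary, it contains an increasing $\omega$-sequence, and any limit $s$ of this sequence is irreducible. Every increasing sequence of $n$ members of $O$ realizes $s^{\otimes n}$ over $M\setminus\bigcup O$. So over this set, a tuple $a_1[J_1]\dots a_n[J_n]$ as in Definition \ref{def:block} realizes the product of the $s[J_i]$, taken in the order of the $a_i$. By Lemma \ref{lem:central}(2), this product depends only on the order of those $a_i$ with $J_i=[k]$. Thus $O$ is a block.
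\end{proof}

\section{Main results}

We now drop the standing assumption on $M$. We first treat countable structures, and then structures of any size.

\begin{theorem}\label{thm:main}
Let $M$ be a countably infinite structure in a finite relational language. The following are equivalent.
\begin{enumerate}
\item $\sub(M)<\cont$.
\item $\sub(M)\le\aleph_0$.
\item $M$ has a slender block decomposition.
\end{enumerate}
\end{theorem}

\begin{proof}
$(2)\Rightarrow(1)$ is trivial. For $(1)\Rightarrow(3)$, Lemma \ref{lem:decomp} gives a block decomposition. Its ordered blocks are slender by Lemmas \ref{lem:orders}(2) and \ref{lem:chain}.

For $(3)\Rightarrow(2)$, fix a block decomposition with finite part $F$. To each $X\subseteq M$, associate the following data:
\begin{itemize}
\item the set $X\cap F$;
\item for each block, of width $k$ say, and each non-empty $J\subseteq[k]$, the number of cells $a$ with $a\cap X=a[J]$;
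\item for each ordered block, the order type of the set of cells contained in $X$.
\end{itemize}
Suppose $X$ and $Y$ have the same data. By Definition \ref{def:block}, for each block $O$ there is an isomorphism from $X\cap\bigcup O$ to $Y\cap\bigcup O$ over $M\setminus\bigcup O$. Applying these one block at a time gives $X\cong Y$. If the decomposition is slender, Lemma \ref{lem:orders}(1) leaves countably many possibilities for the data.
\end{proof}

Slenderness is not preserved by elementary extensions. The existence of a block decomposition is, and this is enough to remove the countability hypothesis.

\begin{theorem}\label{thm:all}
Let $M$ be any infinite structure in a finite relational language. If $M$ has no slender block decomposition, then $\sub(M)=\cont$. If it has one, then $\sub(M)\le\aleph_0$ when all the ordered blocks are countable, and $\sub(M)=\aleph_1$ otherwise.
\end{theorem}

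\begin{proof}
Suppose $\sub(M)<\cont$, and let $M_0\preceq M$ be countable. By Lemma \ref{lem:decomp}, $M_0$ has a block decomposition. Expand $M_0$ by predicates for the finite part, the blocks, and their orders. The conditions in Definition \ref{def:block} are first-order in this language, so by compactness $M$ embeds in a structure with a block decomposition. For each block $O$ of that structure and each non-empty set $J$ of coordinates, the set $\{a[J]:a\in O,\ a\cap M=a[J]\}$ is either finite or a block of $M$. So $M$ has a block decomposition, which is slender by Lemmas \ref{lem:orders}(2) and \ref{lem:chain}.

Now suppose $M$ has a slender block decomposition. The upper bounds follow from Lemma \ref{lem:orders}(1) and the data in the proof of Theorem \ref{thm:main}. An uncountable slender block contains a copy of $\omega_1$, after reversing it if necessary. If the block is ordered, then Lemma \ref{lem:chain}, applied to the ordinals $\omega^\alpha$ with $0<\alpha<\omega_1$, gives $\sub(M)\ge\aleph_1$.
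\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item An ordered block has width at most $r/2$, since an atomic formula that detects its order must involve two entire cells. So in arity at most three, ordered blocks consist of single points. The bound is sharp. On $\omega\times[k]$, let $a_n=((n,1),\dots,(n,k))$, and let a $2k$-ary relation hold exactly of the $a_ia_j$ with $i<j$. This is a single slender ordered block. No formula with parameters orders an infinite set of disjoint tuples of length less than $k$, so the width cannot be lowered.

\item An ordered block yields the order property. So for atomically stable $M$ all blocks are symmetric, and Theorem \ref{thm:main} specializes to the theorem of \cite{LM}.

\item Given a block decomposition, the data of an $n$-element set consist of a subset of $F$ and a bounded number of integers between $0$ and $n$. Hence $\sub(M)=\cont$ whenever the profile of $M$, which counts its $n$-element substructures up to isomorphism (see \cite{Pou}), is not bounded by a polynomial.

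\item Theorem \ref{thm:main} also holds for infinite relational languages with arities bounded by $r$. If $M$ has finitely many substructures of size at most $r$ up to isomorphism, then a finite reduct has the same partial isomorphisms as $M$. Otherwise (3) clearly fails, and for some $n\le r$ there is an infinite $\Delta$-system of pairwise non-isomorphic $n$-element sets $c\cup a_i$ with root $c$. The union of $c$ with any $n$ petals has boundedly many $n$-element subsets. So by Ramsey's theorem we may assume that no $c\cup a_i$ embeds in $c\cup\bigcup_{j\ne i}a_j$. Distinct sets of petals then give non-isomorphic substructures, so (1) and (2) fail too.
\end{enumerate}
\end{remark}

One question is left open by our methods. Without a bound on the arities, block decompositions no longer account for all examples; the need for a restriction on the language was already noted in \cite{LM}. For instance, consider the structure on $\omega$ from \cite{Pou} in which, for each $n$, a relation $R_n$ holds exactly of the enumerations of $\{0,\dots,n\}$. It has no blocks, yet a proper infinite substructure is determined up to isomorphism by the least number it omits. We do not know whether every countable relational structure of unbounded arity satisfies $\sub(M)\le\aleph_0$ or $\sub(M)=\cont$.

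\begin{thebibliography}{9}

\bibitem{BL} S. Braunfeld and M. C. Laskowski, \emph{Theories with few non-algebraic types over models, and their decompositions}, Proc. Amer. Math. Soc. \textbf{150} (2022).

\bibitem{KN} H. A. Kierstead and P. J. Nyikos, \emph{Hypergraphs with finitely many isomorphism subtypes}, Trans. Amer. Math. Soc. \textbf{312} (1989), 699--718.

\bibitem{LM} M. C. Laskowski and L. L. Mayer, \emph{Stable structures with few substructures}, J. Symbolic Logic \textbf{61} (1996), 985--1005.

\bibitem{LT} M. C. Laskowski and C. A. Terry, \emph{Uniformly bounded arrays and mutually algebraic structures}, Notre Dame J. Form. Log. \textbf{61} (2020), 265--282.

\bibitem{MMS} H. D. Macpherson, A. H. Mekler, and S. Shelah, \emph{The number of infinite substructures}, Math. Proc. Cambridge Philos. Soc. \textbf{109} (1991), 193--209.

\bibitem{MS} H. D. Macpherson and J. H. Schmerl, \emph{Binary relational structures having only countably many nonisomorphic substructures}, J. Symbolic Logic \textbf{56} (1991), 876--884.

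\bibitem{Pou} M. Pouzet, \emph{The profile of relations}, arXiv:math/0703211.

\bibitem{Sch} J. H. Schmerl, \emph{Coinductive $\aleph_0$-categorical theories}, J. Symbolic Logic \textbf{55} (1990), 1130--1137.

\end{thebibliography}

\end{document}
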